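# Directed Gluing and the Least λ-Theories of the Main Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berline's minimality problem asks whether a given class of models of the untyped λ-calculus contains a model whose theory is included in that of every other. Positive answers are known for extensional reflexive cpos and for several classes of webbed models. This paper gives a positive answer for the whole of the continuous, the stable, and the strongly stable semantics. The central observation is that a product of reflexive cpos is a *directed* model, in which β holds as an inequality, and that every directed model can be completed to a reflexive cpo by proof-relevant gluing. A logical relation shows that the glued model assigns to each term the supremum of the values of its reducts. We then characterize the least theory of reflexive Scott domains, and more generally of FS-domains, by finite directed models. Finally, we show that the least theory of reflexive cpos is strictly smaller.

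## 1 Introduction

A model of the untyped λ-calculus is a space that contains its own function space. In Scott's continuous semantics it is a *reflexive cpo*: a cpo $D$ with continuous maps

$$
\mathsf{app} : D \to [D \to D], \qquad \mathsf{abs} : [D \to D] \to D, \qquad \mathsf{app} \circ \mathsf{abs} = \mathrm{id}.
$$

Writing $a \cdot b$ for $\mathsf{app}(a)(b)$, we interpret terms in an environment $\gamma$ by

$$
[\![x]\!]\gamma = \gamma(x), \qquad
[\![M\,N]\!]\gamma = [\![M]\!]\gamma \cdot [\![N]\!]\gamma, \qquad
[\![\lambda x.M]\!]\gamma = \mathsf{abs}\bigl(a \mapsto [\![M]\!]\gamma[x \mapsto a]\bigr). \tag{1}
$$

The *theory* of $D$ is the set of equations between closed terms that hold in it. Different models have different theories, and Berline [2000] asked, for each class of models, whether one of its theories is the least. Such a theory consists of exactly the equations valid throughout the class.

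Di Gianantonio, Honsell, and Plotkin [1995] had found a least theory among the *extensional* reflexive cpos. Bucciarelli and Salibra [2008] found one among the graph models. Bucciarelli, Carraro, and Salibra [2013] extended the latter result to i-models, a class of Scott domains presented by webs. They also explained why the extensional argument stops where it does: its logical relations cannot separate two elements with the same applicative behavior. To our knowledge the problem has remained open for the continuous semantics as a whole, and for its stable and strongly stable refinements; see also Berline, Manzonetto, and Salibra [2009].

The obvious candidate for a least model is a product $\prod_i D_i$ with one factor for each refutable equation. It has the right theory, but its abstraction map sees a function one coordinate at a time. A function that exchanges two coordinates is lost, and all that survives of reflexivity is

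$$
\mathsf{app} \circ \mathsf{abs} \le \mathrm{id}.
$$

This leads to the question that drives the paper:

> *Can a model in which β is only an inequality be made reflexive without identifying more terms?*

### 1.1 From Retractions to Directed Models

Our emphasis on reduction as an inequality follows the directed logical relations of Li, Grodin, and Harper [2026]. They represent reduction by an inequality, attach to each term computability evidence that can be transported backward along that inequality, and glue the terms to their evidence. Their fundamental theorem concludes that a closed Boolean term *reduces* to a canonical one.

We take a similar view in semantics. A structure with $\mathsf{app} \circ \mathsf{abs} \le \mathrm{id}$ is a model of reduction, in which values grow as a term reduces. The invariant of a term is its *eventual value*, the supremum of the values of its reducts. The predicate "the eventual value of $M$ is at least $a$" is closed under expansion, and it will be the base of our logical relation. We use none of the results of that paper, and we work in ordinary set theory.

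### 1.2 Functions as Proof-Relevant Evidence

An element $a$ of a directed model $P$ promises results: applied to $b$, it should yield at least $a \cdot b$. We take as *evidence* for $a$ any function on the glued model that keeps this promise. Evidence for $a$ is also evidence for every $a' \le a$, so it varies contravariantly.

An element of the glued model is a pair of an element of $P$ and evidence for it. The evidence must be kept as data, because it supplies the functions that $P$ fails to represent. The first component must be kept too, because it separates elements with the same applicative behavior.

### 1.3 Domains and Theories

A *cpo* is a poset with a least element and suprema of directed sets. The cpo $[X \to Y]$ consists of the Scott-continuous maps, ordered pointwise. For the λ-calculus we follow Barendregt [1984].

The *order theory* of a model is the set of pairs of closed terms with $[\![M]\!] \le [\![N]\!]$. A model is *least* in a class if its order theory is contained in that of every member. Its equational theory is then least as well.

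A *projection pair* $(i,j) : X \to Y$ consists of maps $i : X \to Y$ and $j : Y \to X$ with $ji = \mathrm{id}$ and $ij \le \mathrm{id}$.

**Lemma 1.1** (Bilimits; Smyth and Plotkin [1982]). *The inverse limit $X$ of a chain of projection pairs $X_0 \to X_1 \to \cdots$ carries compatible projection pairs $(i_n, j_n) : X_n \to X$ with $\sup_n i_n j_n = \mathrm{id}$. This property determines $X$ and the pairs up to isomorphism.*

### 1.4 Contributions and Synopsis

1. **Gluing over a directed model.** Section 2 introduces directed models. Section 3 glues a reflexive cpo over each of them and proves that the first projection of a denotation is the eventual value (Theorem 3.6).
2. **The least continuous theory.** There is a least reflexive cpo (Corollary 3.7).
3. **A finite characterization.** Section 4 shows that Scott domains, continuous lattices, and FS-domains share one least theory, and describes it by finite directed models (Theorem 4.2).
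4. **Separation.** The least continuous theory is strictly contained in that one (Theorem 4.5).
5. **Stability.** Section 5 constructs least stable and strongly stable models, in both the general and the extensional case (Theorem 5.3).

## 2 Modeling Reduction in Cpos

### 2.1 Directed Models

**Definition 2.1** (Directed model). A *directed model* is a cpo $P$ with continuous maps $\mathsf{app} : P \to [P \to P]$ and $\mathsf{abs} : [P \to P] \to P$ such that $\mathsf{app}(\mathsf{abs}\,f) \le f$ for all $f$.

Terms are interpreted by (1). We also allow a constant $\underline{a}$ for each $a \in P$, interpreted as $a$. A term without constants is *pure*.

The usual induction gives $[\![M[N/x]]\!]\gamma = [\![M]\!]\gamma[x \mapsto [\![N]\!]\gamma]$. Hence a β-redex has a value below that of its contractum. All operations in (1) are monotone, so

$$
M \twoheadrightarrow_\beta N \quad\text{implies}\quad [\![M]\!]\gamma \le [\![N]\!]\gamma .
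$$

### 2.2 Eventual Values

By the Church–Rosser theorem, the values of the reducts of a term form a directed set.

**Definition 2.2** (Eventual value). For a closed term $M$, put $[\![M]\!]^\infty = \sup\{[\![N]\!] : M \twoheadrightarrow_\beta N\}$.

In a reflexive cpo this is just $[\![M]\!]$. In a finite directed model it is the value of some reduct.

**Lemma 2.3** (Eventual values). *For closed terms with constants:*

1. *if $M =_\beta N$, then $[\![M]\!]^\infty = [\![N]\!]^\infty$;*
2. *$[\![M]\!]^\infty \cdot [\![N]\!]^\infty \le [\![M\,N]\!]^\infty$;*
3. *$[\![\lambda x.M]\!]^\infty = \mathsf{abs}\bigl(a \mapsto [\![M[\underline a/x]]\!]^\infty\bigr)$.*

*Proof.* Part 1 follows from Church–Rosser. Part 2 follows from continuity of application, since $M'N'$ is a reduct of $MN$ whenever $M'$ and $N'$ are reducts of $M$ and $N$.

For part 3, the reducts of $\lambda x.M$ are the terms $\lambda x.M'$ with $M \twoheadrightarrow_\beta M'$. Substituting a constant creates no redex, so the reducts of $M[\underline a/x]$ are the terms $M'[\underline a/x]$. The displayed function is therefore the directed supremum of the continuous functions $a \mapsto [\![M'[\underline a/x]]\!]$. Now use continuity of $\mathsf{abs}$. ∎

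### 2.3 Products

For directed models $P_i$, let $\iota_i : P_i \to \prod_k P_k$ fill all other coordinates with $\bot$. Define

$$
(a \cdot b)_i = a_i \cdot b_i, \qquad \mathsf{abs}(f)_i = \mathsf{abs}_i\bigl(b \mapsto f(\iota_i b)_i\bigr).
$$

**Lemma 2.4** (Products). *The product is a directed model. Values and eventual values of pure terms are computed coordinatewise.*

*Proof.* We have $(\mathsf{abs}(f) \cdot b)_i \le f(\iota_i b_i)_i \le f(b)_i$. The claim about values is an induction on terms, and directed suprema are coordinatewise. ∎

## 3 The Glued Model

Fix a directed model $P$. We construct a reflexive cpo $D$ and a continuous map $\pi : D \to P$ that sends each denotation to an eventual value.

### 3.1 Semantics of Application

A first attempt is to solve $D \cong P \times [D \to D]$, with $\pi(a,f) = a$ and $(a,f) \cdot y = f(y)$. This gives a reflexive cpo. However, an inductive proof that $\pi$ bounds the values in $P$ from above needs

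$$
\pi x \cdot \pi y \le \pi(x \cdot y), \tag{2}
$$

and nothing relates the two components of $x$. We therefore admit only the pairs that satisfy (2).

A *cpo over $P$* is a cpo $X$ with a projection pair $(e, \pi) : P \to X$. For $a \in P$, let $\bar a \in [X \to X]$ be the function $x \mapsto e(a \cdot \pi x)$.

**Definition 3.1** (Gluing). For a cpo $X$ over $P$, put

$$
\Phi(X) = \{(a,f) \in P \times [X \to X] : \bar a \le f\}.
$$

The condition $\bar a \le f$ is equivalent to $a \cdot \pi x \le \pi(f x)$ for all $x$. The set $\Phi(X)$ is closed under directed suprema and has least element $(\bot, \bar\bot)$. It is a cpo over $P$, with $e(a) = (a, \bar a)$ and $\pi(a,f) = a$.

### 3.2 Solving the Recursive Equation

The logical relation will use only the following features of the solution.

**Definition 3.2** (Stratification). Let $D$ and $P$ be cpos with continuous binary operations. A *stratification* of $D$ over $P$ consists of continuous maps $e : P \to D$ and $\pi : D \to P$, and a chain of continuous maps $p_n : D \to D$ with supremum $\mathrm{id}$, such that

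$$
\begin{aligned}
&\pi e = \mathrm{id}, \qquad p_0 = e\pi, \qquad p_m p_n = p_{\min(m,n)}, \\
&e(a) \cdot y = e(a \cdot \pi y), \qquad p_{n+1}(x) \cdot y = p_n(x \cdot p_n y).
\end{aligned}
$$

These equations imply $\pi p_n = \pi$.

**Lemma 3.3** (The glued cpo). *There is a reflexive cpo $D = \mathsf{Gl}(P)$, stratified over $P$, that satisfies (2) and*

$$
\pi(\mathsf{abs}_D f) = \mathsf{abs}_P(\pi \circ f \circ e). \tag{3}
$$

*If $P$ is an ω-algebraic lattice, so is $D$.*

*Proof.* Say that a projection pair $(i,j) : X \to Y$ is *over $P$* if $i e_X = e_Y$; then also $\pi_X j = \pi_Y$. Such a pair induces a projection pair $\Phi(X) \to \Phi(Y)$ over $P$, given by

$$
(a,f) \mapsto (a, i f j), \qquad (a,g) \mapsto (a, j g i).
$$

These maps preserve the defining inequality because $i \bar a j = \bar a$ and $j \bar a i = \bar a$.

Put $D_0 = P$ and $D_{n+1} = \Phi(D_n)$. Start the chain with $(e,\pi) : P \to \Phi(P)$ and continue it by applying $\Phi$. Let $D$ be the bilimit, let $p_n = i_n j_n$, and regard $D$ as a cpo over $P$ through $(i_0, j_0)$.

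Applying $\Phi$ to $(i_n, j_n)$ gives compatible pairs $D_{n+1} \to \Phi(D)$. Their composites on $\Phi(D)$ are $(a,f) \mapsto (a, p_n f p_n)$, and these have supremum $\mathrm{id}$. By Lemma 1.1 we may identify $D$ with $\Phi(D)$, so that

$$
e(a) = (a, \bar a), \qquad \pi(a,f) = a, \qquad p_{n+1}(a,f) = (a, p_n f p_n).
$$

Define

$$
\mathsf{app}_D(a,f) = f, \qquad \mathsf{abs}_D(f) = \bigl(\mathsf{abs}_P(\pi f e),\, f\bigr).
$$

The last pair belongs to $\Phi(D)$ because $P$ is directed:

$$
\mathsf{abs}_P(\pi f e) \cdot \pi x \;\le\; \pi f(e \pi x) \;\le\; \pi f(x).
$$

Reflexivity, the stratification equations, (2), and (3) now hold by definition.

If $P$ and $X$ are ω-algebraic lattices, then $\Phi(X)$ is the image of the continuous closure operator $(a,f) \mapsto (a, f \vee \bar a)$ on $P \times [X \to X]$. The ω-algebraic lattices are closed under products, function spaces, images of continuous closure operators, and bilimits of chains [Abramsky and Jung 1994]. ∎

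### 3.3 The Logical Relation

We want a relation that holds of $x$ when $\pi x$ is related and $x$ sends related arguments to related results. This specification mentions the relation negatively, so we construct it one stratum at a time, in the manner of Pitts [1996]. The lemma is stated abstractly for reuse in Section 5.

**Lemma 3.4** (Invariant relation). *Let $D$ be stratified over $P$, and let $A$ be a set with a binary operation. Let ${\prec} \subseteq P \times A$ be closed under directed suprema in its first argument, and suppose that $a \prec M$ and $b \prec N$ imply $a \cdot b \prec MN$. Then there is a relation ${\lhd} \subseteq D \times A$ such that:*

1. *$x \lhd M$ if and only if $\pi x \prec M$ and $x \cdot y \lhd MN$ for all $y \lhd N$;*
2. *$a \prec M$ implies $e(a) \lhd M$.*

*Proof.* Define

$$
\begin{aligned}
x \lhd_0 M &\iff \pi x \prec M, \\
x \lhd_{n+1} M &\iff \pi x \prec M \text{ and } x \cdot p_n y \lhd_n MN \text{ for all } y \lhd_n N,
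\end{aligned}
$$

and let $\lhd$ be the intersection of these relations. Each is closed under directed suprema in $x$. Since $\pi p_n = \pi$ and $p_{n+1}x \cdot p_n y = p_n(x \cdot p_n y)$, induction on $n$ shows that $x \lhd_n M$ if and only if $p_n x \lhd_n M$.

We prove two statements together by induction on $n$:

$$
(\mathrm{U}_n)\quad x \lhd_n M \;\Rightarrow\; p_n x \lhd_{n+1} M,
\qquad\qquad
(\mathrm{D}_n)\quad x \lhd_{n+1} M \;\Rightarrow\; x \lhd_n M.
$$

- $(\mathrm{D}_0)$ is immediate. $(\mathrm{U}_0)$ follows from $p_0 x \cdot p_0 y = e(\pi x \cdot \pi y)$ and the hypothesis on $\prec$.
- For $(\mathrm{U}_{n+1})$, let $x \lhd_{n+1} M$ and $y \lhd_{n+1} N$. By $(\mathrm{D}_n)$ we have $y \lhd_n N$, so $x \cdot p_n y \lhd_n MN$. By $(\mathrm{U}_n)$, $p_{n+1}x \cdot p_{n+1}y = p_n(x \cdot p_n y) \lhd_{n+1} MN$.
- For $(\mathrm{D}_{n+1})$, let $x \lhd_{n+2} M$ and $y \lhd_n N$. By $(\mathrm{U}_n)$ we have $p_n y \lhd_{n+1} N$, so $x \cdot p_n y \lhd_{n+1} MN$. Apply $(\mathrm{D}_n)$.

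Iterating these statements gives

$$
x \lhd_n M \;\Rightarrow\; p_n x \lhd M. \tag{4}
$$

Part 2 is the case $n = 0$ of (4).

For part 1, suppose $x \lhd M$ and $y \lhd N$. Then $x \cdot p_n y \lhd_n MN$, so $p_n(x \cdot p_n y) \lhd MN$ by (4). The supremum of these elements is $x \cdot y$.

Conversely, suppose the right-hand side of part 1 holds. If $y \lhd_n N$, then $p_n y \lhd N$ by (4), so $x \cdot p_n y \lhd MN$. Hence $x \lhd_{n+1} M$ for every $n$. ∎

### 3.4 Minimality via the Fundamental Theorem

Let $D = \mathsf{Gl}(P)$. Take $A$ to be the closed terms with constants from $P$, and put

$$
a \prec M \iff a \le [\![M]\!]_P^\infty .
$$

This predicate is closed under expansion by its definition, and under reduction by Church–Rosser. We may therefore work with terms modulo β. The hypotheses of Lemma 3.4 hold by Lemma 2.3. Part 2 of Lemma 3.4 gives $e(a) \lhd \underline a$.

**Lemma 3.5** (Fundamental theorem). *Let $M$ be pure, and suppose $\gamma(x) \lhd \sigma(x)$ for each free variable $x$ of $M$. Then $[\![M]\!]_D\gamma \lhd M[\sigma]$.*

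*Proof.* We use induction on $M$. Variables hold by assumption, and applications by Lemma 3.4(1).

For an abstraction, write its instance under $\sigma$ as $\lambda x.B$ and its value as $\mathsf{abs}_D f$. The induction hypothesis says that $y \lhd N$ implies $f(y) \lhd B[N/x]$. This is the second condition of Lemma 3.4(1), since $(\lambda x.B)N =_\beta B[N/x]$.

Taking $y = e(a)$ and $N = \underline a$ gives $\pi f(e a) \le [\![B[\underline a/x]]\!]_P^\infty$. By (3) and Lemma 2.3(3),

$$
\pi(\mathsf{abs}_D f) = \mathsf{abs}_P(\pi f e) \le [\![\lambda x.B]\!]_P^\infty,
$$

which is the first condition. ∎

**Theorem 3.6** (Directed adequacy). *For every closed pure term $M$,*

$$
\pi [\![M]\!]_{\mathsf{Gl}(P)} = [\![M]\!]_P^\infty .
$$

*Proof.* Lemma 3.5 gives $\le$.

For the converse, we show $[\![N]\!]_P(\pi \circ \gamma) \le \pi [\![N]\!]_D \gamma$ by induction on the pure term $N$. The application case is (2). The abstraction case follows from (3) and the induction hypothesis at the environments $\gamma[x \mapsto e(a)]$, because $\pi e(a) = a$.

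Every reduct $N$ of $M$ has the same value as $M$ in $D$. Hence $[\![N]\!]_P \le \pi[\![M]\!]_D$, and we take the supremum over $N$. ∎

**Corollary 3.7** (The least continuous theory). *There is a reflexive cpo in which an inequation between closed terms holds exactly when it holds in all reflexive cpos. The same is then true of equations.*

*Proof.* For each inequation that fails in some reflexive cpo, choose one such cpo. Let $P$ be the product of these countably many models $D_i$. By Theorem 3.6 and Lemma 2.4,

$$
\pi[\![M]\!]_{\mathsf{Gl}(P)} = ([\![M]\!]_{D_i})_i .
$$

Since $\pi$ is monotone, an inequation that holds in $\mathsf{Gl}(P)$ holds in every $D_i$, and therefore in every reflexive cpo. ∎

## 4 Finite Directed Models

Corollary 3.7 does not describe the least theory. For the domains commonly used in semantics we can give a description, because directed models, unlike nontrivial reflexive ones, can be finite.

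A continuous map $h : D \to D$ is *finitely separated* if there is a finite set $S \subseteq D$ such that every $d$ has some $s \in S$ with $h(d) \le s \le d$. An *FS-domain* is a cpo whose identity is the supremum of a directed family of finitely separated maps [Jung 1990]. Scott domains, continuous lattices, and bifinite domains are all FS-domains.

### 4.1 From an FS-Domain to a Finite Lattice

Let $D$ be a reflexive cpo and let $h : D \to D$ be continuous. Define an approximate interpretation by

$$
[\![x]\!]^h\gamma = \gamma(x), \qquad
[\![MN]\!]^h\gamma = h\bigl([\![M]\!]^h\gamma \cdot [\![N]\!]^h\gamma\bigr), \qquad
[\![\lambda x.M]\!]^h\gamma = h\bigl(\mathsf{abs}(h g h)\bigr),
$$

where $g(d) = [\![M]\!]^h\gamma[x \mapsto d]$. This is continuous in $h$ and $\gamma$, and it is the usual interpretation when $h = \mathrm{id}$.

**Lemma 4.1** (Finite approximation). *Suppose $h$ is finitely separated by $S$. The lattice $L$ of down-closed subsets of $S$ carries a directed model such that, for every closed pure $M$:*

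1. *every element of $[\![M]\!]_L$ is below $[\![M]\!]_D$;*
2. *some element of $[\![M]\!]_L$ is above $[\![M]\!]^h$.*

*Proof.* For $d \in D$ write ${\downarrow}d = \{s \in S : s \le d\}$. Say that a monotone $f : L \to L$ *tracks* a continuous $g : D \to D$ if ${\downarrow}g(y) \subseteq f({\downarrow}y)$ for all $y \in S$. Define

$$
X \cdot Y = \bigcup_{x \in X,\ y \in Y} {\downarrow}(x \cdot y),
\qquad
\mathsf{abs}_L(f) = \bigcup_{f \text{ tracks } g} {\downarrow}\,\mathsf{abs}(hgh).
$$

Both maps are monotone, hence continuous. If $s \in \mathsf{abs}_L(f) \cdot Y$, then $s \le hgh(y) \le g(y)$ for some $y \in Y$ and some $g$ tracked by $f$. Thus $s \in f({\downarrow}y) \subseteq f(Y)$, and $L$ is a directed model.

We prove both parts by induction on open terms, with environments $\gamma$ in $D$ and $\delta$ in $L$. In the abstraction cases, $M = \lambda x.B$ and $f(Y) = [\![B]\!]_L\delta[x \mapsto Y]$.

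*Part 1.* Assume $\delta(x) \subseteq {\downarrow}\gamma(x)$ for all $x$. We show $[\![M]\!]_L\delta \subseteq {\downarrow}[\![M]\!]_D\gamma$. Variables and applications are immediate.

For an abstraction put $k(d) = [\![B]\!]_D\gamma[x \mapsto d]$, and let $f$ track $g$. Given $d$, choose $y, s \in S$ with $h(d) \le y \le d$ and $h(g y) \le s \le g(y)$. Then $s \in f({\downarrow}y)$, so $s \le k(y)$ by induction. Hence

$$
hgh(d) \le h(gy) \le s \le k(y) \le k(d),
$$

and $\mathsf{abs}(hgh) \le \mathsf{abs}(k)$.

*Part 2.* Assume that each $\gamma(x)$ is below an element of $\delta(x)$. We show that $[\![M]\!]^h\gamma$ is below an element of $[\![M]\!]_L\delta$. Variables are immediate.

For an application, let $u$ and $v$ be the approximate values of its two subterms, and choose $s \in S$ with $h(u \cdot v) \le s \le u \cdot v$. By induction $s$ belongs to the value in $L$.

For an abstraction put $g(d) = [\![B]\!]^h\gamma[x \mapsto d]$. For $y \in S$, the induction hypothesis places $g(y)$ below an element of $f({\downarrow}y)$, so $f$ tracks $g$. Any $s \in S$ with $h(\mathsf{abs}(hgh)) \le s \le \mathsf{abs}(hgh)$ is then as required. ∎

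### 4.2 The Least Theory of Scott Domains

Up to isomorphism there are countably many directed models on finite lattices. Let $P_{\mathrm{fin}}$ be their product, and put $D_{\mathrm{fin}} = \mathsf{Gl}(P_{\mathrm{fin}})$. By Lemma 3.3 this is a reflexive ω-algebraic lattice.

**Theorem 4.2** (Finite characterization). *For closed pure terms $M$ and $N$, the following are equivalent:*

1. *$[\![M]\!] \le [\![N]\!]$ in every reflexive FS-domain;*
2. *$[\![M]\!] \le [\![N]\!]$ in $D_{\mathrm{fin}}$;*
3. *for every directed model $L$ on a finite lattice, $N$ has a reduct $N'$ with $[\![M]\!]_L \le [\![N']\!]_L$.*

*Proof.* Condition 1 implies condition 2 because $D_{\mathrm{fin}}$ is an FS-domain.

Assume condition 2. By Theorem 3.6 and Lemma 2.4, $[\![M]\!]_L \le [\![M]\!]_L^\infty \le [\![N]\!]_L^\infty$. The last value is attained by a reduct, since $L$ is finite.

Assume condition 3, and let $D$ be a reflexive FS-domain. For a finitely separated $h$, take $L$ from Lemma 4.1 and $N'$ from condition 3. Some $s \in [\![M]\!]_L \subseteq [\![N']\!]_L$ satisfies

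$$
[\![M]\!]^h \le s \le [\![N']\!]_D = [\![N]\!]_D .
$$

Taking the supremum over a directed family of such $h$ with supremum $\mathrm{id}$ gives $[\![M]\!]_D \le [\![N]\!]_D$. ∎

Thus $D_{\mathrm{fin}}$ is least among reflexive algebraic lattices, Scott domains, continuous lattices, bifinite domains, and FS-domains. Condition 3 also shows that this common least theory is $\Pi^0_2$.

### 4.3 Witnesses That Finite Models Cannot Carry

We now show that finite models do not account for all reflexive cpos. Write $\mathbf{c}_m$ for the Church numerals, and put

$$
\theta = \lambda w\,n\,b.\; w\,w\,\bigl(\lambda f x.\, f\,(n\,f\,x)\bigr)\,\bigl(\lambda f.\, b\,(n\,f)\bigr),
\qquad
M_j = \theta\,\theta\,\mathbf{c}_1\,\mathbf{c}_j .
$$

One round of reduction replaces the numerals $(n,b)$ by $(n+1, nb)$. Hence

$$
M_j \twoheadrightarrow_\beta \theta\,\theta\,\mathbf{c}_{k+1}\,\mathbf{c}_{j \cdot k!} \qquad (k \ge 0).
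$$

**Lemma 4.3.** *The equation $M_1 = M_2$ holds in every reflexive FS-domain.*

*Proof.* Let $L$ be a finite directed model and let $k \ge |L|$. Every map $t : L \to L$ satisfies $t^{k!} = t^{2 \cdot k!}$. Since $[\![\mathbf{c}_m]\!]_L = \mathsf{abs}\bigl(a \mapsto \mathsf{abs}(\mathsf{app}(a)^m)\bigr)$, the displayed reducts of $M_1$ and $M_2$ have the same value. So condition 3 of Theorem 4.2 holds in both directions. ∎

To refute this equation, we let a finite amount of order information carry an infinite set of witnesses. Let

$$
O_0 = \{\bot, p, q\} \cup \mathbb{N}, \qquad \bot < p, q < m \quad (m \in \mathbb{N}),
$$

where $p$ and $q$ are incomparable, as are distinct numbers. This is the total space of a contravariant family over the four-element Boolean lattice. Its fiber over the top is the discrete set $\mathbb{N}$, and its other fibers are singletons. Put

$$
O_1 = [O_0 \to O_0], \quad O_2 = [O_1 \to O_1], \quad R_0 = O_0, \quad R_1 = [O_2 \to R_0], \quad R_2 = [O_2 \to R_1].
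$$

On $O_2 \times O_2$, one round of $\theta$ is the map

$$
\mathsf{step}(n,b) = \bigl(\varphi \mapsto \varphi \circ n(\varphi),\; b \circ n\bigr).
$$

We also write $\mathbf{c}_m$ for the element $\varphi \mapsto \varphi^m$ of $O_2$.

**Lemma 4.4** (A compact invariant). *There is a compact $K \in R_2$, written as a function of two arguments, such that $K \le K \circ \mathsf{step}$, $K(\mathbf{c}_1,\mathbf{c}_1) = 0$, and $K(\mathbf{c}_1,\mathbf{c}_2) = 1$.*

*Proof.* For $u \in \{p,q\}$, let $\sigma_u \in O_1$ send the elements above $u$ to $u$, and all others to $\bot$. Let $\nu_u \in O_2$ send the elements above $\sigma_u$ to $\sigma_u$, and all others to $\bot$. Then $n \ge \nu_u$ if and only if $n(\sigma_u)(u) \ge u$. This condition is Scott-open, since every directed subset of $O_0$ contains its supremum. If $n, b \ge \nu_u$, then both components of $\mathsf{step}(n,b)$ are above $\nu_u$.

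Call $\varphi \in O_1$ *total* if it is above $\sigma_p$ and $\sigma_q$. Call $n \in O_2$ *total* if it is above $\nu_p$ and $\nu_q$. A total $\varphi$ restricts to a map $|\varphi| : \mathbb{N} \to \mathbb{N}$, and comparable total elements have the same restriction. Each $t : \mathbb{N} \to \mathbb{N}$ has a least total extension $\hat t$, which fixes $\bot$, $p$, and $q$.

A total $n$ preserves totality, so it has a *witness* $|n|$, defined by $|n|(t) = |n(\hat t)|$. For total $\varphi$ we have $|n(\varphi)| = |n|(|\varphi|)$. Comparable total elements of $O_2$ have the same witness. It follows that $\mathsf{step}$ acts on pairs of witnesses by the same formula as on $O_2 \times O_2$.

Let $U(n,b) = \{u \in \{p,q\} : n, b \ge \nu_u\}$, and define

$$
K(n,b) =
\begin{cases}
\bot & \text{if } U(n,b) = \emptyset, \\
u & \text{if } U(n,b) = \{u\}, \\
0 & \text{if } n, b \text{ are total and the orbit of } (|n|,|b|) \text{ meets that of } (|\mathbf{c}_1|,|\mathbf{c}_1|), \\
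1 & \text{otherwise.}
\end{cases}
$$

Here orbits are forward orbits under $\mathsf{step}$. The map $K$ is monotone. On a directed set, $U$ is eventually equal to its value at the supremum, and so are the witnesses when they exist. Hence $K$ is continuous.

The map $\mathsf{step}$ can only enlarge $U$, and it does not change whether two orbits meet. So $K \le K \circ \mathsf{step}$.

The orbit of $(|\mathbf{c}_1|,|\mathbf{c}_j|)$ consists of the pairs $(|\mathbf{c}_{k+1}|, |\mathbf{c}_{j \cdot k!}|)$. Distinct numerals have distinct witnesses, as one sees by applying them to the successor function. The orbits for $j = 1$ and $j = 2$ are therefore disjoint, which gives the two stated values.

For compactness, let $K \le \sup_i k_i$ with the $k_i$ directed. Choose $i$ such that $k_i(\nu_u, \nu_u) \ge u$ for both $u$. Then $k_i(n,b) \ge u$ for every $u \in U(n,b)$. If $n$ and $b$ are total, then $k_i(n,b)$ and $K(n,b)$ are numbers with a common upper bound, so they are equal. Thus $K \le k_i$. ∎

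**Theorem 4.5** (Separation). *The equation $M_1 = M_2$ fails in some reflexive cpo. Hence the least theory of reflexive cpos is strictly contained in the least theory of reflexive FS-domains.*

*Proof.* Let $\Sigma = \{\bot < \top\}$, and let $P$ be the product of the seven cpos $O_0, O_1, O_2, R_0, R_1, R_2, \Sigma$. We index coordinates by these names and use $\iota$ as in Section 2.3.

Consider the four triples $(Z; X, Y)$ with $Z = [X \to Y]$ given by

$$
(O_1; O_0, O_0), \qquad (O_2; O_1, O_1), \qquad (R_1; O_2, R_0), \qquad (R_2; O_2, R_1).
$$

No coordinate occurs twice as $Y$, and none occurs twice as $Z$. For each triple put

$$
(a \cdot b)_Y = a_Z(b_X), \qquad \mathsf{abs}(f)_Z = \bigl(x \mapsto f(\iota_X x)_Y\bigr).
$$

In addition, put

$$
(a \cdot b)_{R_2} = K \ \text{ if } a_\Sigma = b_\Sigma = \top,
\qquad
\mathsf{abs}(f)_\Sigma = \top \ \text{ if } f(\iota_\Sigma \top)_{R_2} \ge K .
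$$

All values not yet specified are $\bot$. Both operations are continuous; for the $\Sigma$-coordinate of $\mathsf{abs}$ this is the compactness of $K$.

For each triple, $(\mathsf{abs}(f) \cdot b)_Y = f(\iota_X b_X)_Y \le f(b)_Y$. If $\mathsf{abs}(f)_\Sigma = b_\Sigma = \top$, then $K \le f(\iota_\Sigma\top)_{R_2} \le f(b)_{R_2}$. So $P$ is a directed model.

Interpret $w$ as $\iota_\Sigma \top$. Then $w\,w$ has $R_2$-coordinate $K$, so the body $\lambda n\,b.\,w\,w\,(\cdots)(\cdots)$ of $\theta$ has $R_2$-coordinate $K \circ \mathsf{step} \ge K$. Therefore $[\![\theta]\!]_\Sigma = \top$ and $[\![\theta\,\theta]\!]_{R_2} = K$.

The $O_2$-coordinate of a Church numeral is the corresponding iterator, so

$$
[\![M_1]\!]_{R_0} = 0, \qquad [\![M_2]\!]_{R_0} = 1 .
$$

These elements are maximal, so the eventual values have the same $R_0$-coordinates. By Theorem 3.6, $M_1$ and $M_2$ differ in $\mathsf{Gl}(P)$. Lemma 4.3 gives the strict inclusion. ∎

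## 5 Stability and Strong Stability

A *dI-domain* is a Scott domain in which meets distribute over bounded joins and each compact element has finitely many elements below it. A continuous map is *stable* if it preserves meets of bounded pairs. Stable maps carry the *stable order*: $f \le g$ when $f(x) = f(y) \wedge g(x)$ for all $x \le y$.

A *dI-domain with coherence* has, in addition, a family of finite nonempty *coherent* sets. The family contains the singletons, is downward closed in the Egli–Milner order, and is closed under elementwise directed suprema. A continuous map is *strongly stable* if it preserves coherent sets and their meets. Such maps are stable.

Let $\mathcal{C}$ be either of these two categories, and let $[X \to Y]$ now denote its exponential. We use the following standard facts [Berry 1978; Bucciarelli and Ehrhard 1994; Amadio and Curien 1998].

- The category $\mathcal{C}$ is cartesian closed, and the points of $[X \to Y]$ are the morphisms in the stable order.
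- Directed suprema of morphisms are pointwise. Composition, pairing, and currying are continuous for the stable order.
- Countable products of dI-domains, and inverse limits of chains of projection pairs for the stable order, are dI-domains.

In the strongly stable case, we give products and inverse limits the coordinatewise coherence. Lemma 1.1 then holds in $\mathcal{C}$, since its proof uses only these limits and the order on morphisms. The stable and strongly stable semantics consist of the reflexive objects of $\mathcal{C}$, with terms interpreted by (1).

### 5.1 Obstacles to Reusing the Construction

Two steps of Section 3 are unavailable. The inequality defining $\Phi(X)$ gives no evident reason for distributivity. Moreover, abstraction is now monotone only for the stable order, whereas Lemma 3.5 compares functions pointwise.

Both problems disappear when $P$ is a product of reflexive objects. The part of a function that $P$ can see is then cut out by a projection. We may require this part to *equal* what the first component promises.

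**Lemma 5.1** (Pullbacks of projections). *Let $(m,r) : Q \to Y$ be a projection pair in $\mathcal{C}$, and let $\varphi : P \to Q$ be a morphism. With coordinatewise order and coherence,*

$$
Z = \{(a,y) \in P \times Y : r(y) = \varphi(a)\}
$$

*is an object of $\mathcal{C}$. A map into $Z$ is a morphism exactly when its two components are, and such morphisms are ordered componentwise.*

*Proof.* Identify $Q$ with its image under $m$. Since $r \le \mathrm{id}$ in the stable order, $r(y) = y \wedge r(y')$ whenever $y \le y'$. Hence $Q$ is down-closed in $Y$, and by distributivity $r$ preserves bounded joins.

The set $Z$ has least element $(\bot, \varphi\bot)$. It is closed under directed suprema and, by stability, under meets of bounded pairs. The join of a bounded pair in $Z$ is

$$
(a,y) \vee (a',y') = \bigl(a \vee a',\; y \vee y' \vee \varphi(a \vee a')\bigr).
$$

It suffices to check distributivity for $(c,w)$, $(a,y)$, and $(a',y')$ with a common upper bound. By distributivity in $P$ and $Y$, it reduces to the equation

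$$
w \wedge \varphi(a \vee a') = r(w) \wedge \varphi(a \vee a') = \varphi\bigl(c \wedge (a \vee a')\bigr).
$$

The first equality holds because the left side lies in $Q$, and the second by stability of $\varphi$.

Suppose that $a$ and $y$ are compact, that $r(y) \le \varphi(a)$, and that $y$ and $\varphi(a)$ are bounded. Put $[a,y] = (a, y \vee \varphi(a)) \in Z$. For $(b,w) \in Z$ we have $[a,y] \le (b,w)$ if and only if $a \le b$ and $y \le w$. So $[a,y]$ is compact.

These elements form a basis. Indeed, those below $(b,w)$ are closed under binary joins. For each compact $y \le w$, the compact element $r(y) \le \varphi(b)$ is below $\varphi(a)$ for all large enough compact $a \le b$.

If $(b,w) \le [a,y]$, then $w = (w \wedge y) \vee \varphi(b)$. There are finitely many possibilities for $b$ and for $w \wedge y$, so $Z$ is a dI-domain.

The coherence axioms are inherited coordinatewise. Meets of coherent sets are coordinatewise because $r$ and $\varphi$ preserve them. The last sentence of the lemma follows, since all the meets it involves are coordinatewise. ∎

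### 5.2 The Revised Glued Model

**Lemma 5.2** (Gluing in $\mathcal{C}$). *For countably many reflexive objects $D_i$ of $\mathcal{C}$, there are a reflexive object $D$ and a morphism $\pi : D \to \prod_i D_i$ such that $\pi[\![M]\!]_D = ([\![M]\!]_{D_i})_i$ for all closed pure $M$. If every $D_i$ is extensional, so is $D$.*

*Proof.* Put $P = \prod_i D_i$ and $Q = \prod_i [D_i \to D_i]$. Let $F : P \to Q$ and $G : Q \to P$ be the products of the application and abstraction maps, so that $FG = \mathrm{id}$.

For an object $X$ with a projection pair $(e,\pi) : P \to X$, define $m : Q \to [X \to X]$ and $r : [X \to X] \to Q$ by

$$
m(q) = e \circ \Bigl(\prod_i q_i\Bigr) \circ \pi,
\qquad
r(f)_i = \mathrm{pr}_i \circ \pi \circ f \circ e \circ \iota_i .
$$

Then $rm = \mathrm{id}$. Also $mr \le \mathrm{id}$, because $\iota_i \mathrm{pr}_i \le \mathrm{id}$, $e\pi \le \mathrm{id}$, and the cartesian closed operations are monotone. By Lemma 5.1,

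$$
\Psi(X) = \{(a,f) \in P \times [X \to X] : r(f) = F(a)\}
$$

is an object of $\mathcal{C}$. The maps $e(a) = (a, mFa)$ and $\pi(a,f) = a$ form a projection pair $P \to \Psi(X)$, since $mFa = mrf$ on $\Psi(X)$.

The formulas $(a,f) \mapsto (a, ifj)$ and $(a,g) \mapsto (a, jgi)$ again define an action on projection pairs over $P$, because they leave $r$ of the second component unchanged. The bilimit argument of Lemma 3.3 gives $D \cong \Psi(D)$. Define

$$
\mathsf{app}_D(a,f) = f, \qquad \mathsf{abs}_D(f) = (G r f,\, f).
$$

The last pair lies in $\Psi(D)$ because $FG = \mathrm{id}$. So $D$ is reflexive, and it is stratified over $P$ with coordinatewise application. If $GF = \mathrm{id}$, then $a = Grf$ for all $(a,f) \in D$, so $D$ is extensional.

Apply Lemma 3.4 with $A = P$ and with equality as $\prec$. In particular, $e(a) \lhd a$. For an environment $\delta$ in $P$, write $[\![M]\!]_P\delta$ for $([\![M]\!]_{D_i}\delta_i)_i$. We show by induction on $M$ that if $\gamma(x) \lhd \delta(x)$ for all free $x$, then $[\![M]\!]_D\gamma \lhd [\![M]\!]_P\delta$. Variables and applications are as before.

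For $\lambda x.B$, put $f(y) = [\![B]\!]_D\gamma[x \mapsto y]$. If $y \lhd b$, the induction hypothesis gives

$$
f(y) \;\lhd\; [\![B]\!]_P\delta[x \mapsto b] = [\![\lambda x.B]\!]_P\delta \cdot b .
$$

Taking $y = e(b)$ shows that $\pi f(eb) = [\![B]\!]_P\delta[x \mapsto b]$. Hence $r(f)_i$ is the function $d \mapsto [\![B]\!]_{D_i}\delta_i[x \mapsto d]$, and

$$
\pi(\mathsf{abs}_D f) = Grf = [\![\lambda x.B]\!]_P\delta .
$$

These are the two conditions of Lemma 3.4(1). For closed $M$, the relation $[\![M]\!]_D \lhd [\![M]\!]_P$ gives the required equation. ∎

**Theorem 5.3** (The least stable and strongly stable theories). *The stable semantics and the strongly stable semantics each contain a least model. Each also contains a least extensional model.*

*Proof.* For each inequation that fails somewhere in the class, choose a member in which it fails. Apply Lemma 5.2 to these countably many models, and conclude as in Corollary 3.7. ∎

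## 6 Conclusion, Discussion, Related and Future Work

All three main semantics have a least theory. The proof separates two tasks. A directed model records the distinctions we want between terms, and gluing supplies the functions needed for reflexivity. The fundamental theorem ensures that the second task does not undo the first. We close by comparing the construction with earlier work and recording what it leaves undecided.

### 6.1 Minimality

The closest precedent is the extensional theorem of Di Gianantonio, Honsell, and Plotkin [1995], which also uses logical relations. Here the first component of a glued element holds the non-applicative information that their argument cannot distinguish.

Bucciarelli and Salibra [2008] and Bucciarelli, Carraro, and Salibra [2013] also begin with a product and complete it. Their completions are defined on webs, while ours apply to arbitrary reflexive objects. The latter paper leaves the theory of its least i-model uncharacterized. Theorem 4.2 characterizes the least theory of the larger class of all reflexive Scott domains; we do not know whether the two theories coincide. By Theorem 4.5, no i-model is least in the continuous semantics.

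Our constructions give a theory *contained in* the intersection of a family of theories. Equality cannot be expected in general, since the theories of the main semantics are not closed under intersection [Manzonetto and Salibra 2010].

### 6.2 Models of Reduction

Models in which β is an inequality were studied by Plotkin [1994]. Selinger [2003] used finite ones to prove terms inconvertible, by giving them incompatible values. The last step of Theorem 4.5 follows his pattern. Theorem 3.6 adds that the distinctions made by any directed model in our sense, finite or not, are made by a reflexive cpo.

That theorem is also related to approximation theorems for particular inverse-limit models, such as that of Honsell and Ronchi Della Rocca [1992]. The bilimit and the invariant relation are standard techniques, due to Smyth and Plotkin [1982] and Pitts [1996].

### 6.3 Directed Logical Relations

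Li, Grodin, and Harper [2026] also combine directed β-laws, contravariant evidence, and gluing. Their contravariant families have discrete fibers. The evidence in Definition 3.1 is instead ordered, since it must form a function space.

Discrete fibers enter in Section 4.3. There they make the witness of a total element invariant under approximation, so that one compact function can act on infinitely many witnesses. The cpo $O_0$ is a familiar L-domain, and this behavior of its function space is known from the classification of cartesian closed categories of domains [Abramsky and Jung 1994].

### 6.4 Completeness

Carraro and Salibra [2009] showed that extensional reflexive Scott domains validate equations outside $\lambda\beta\eta$, and Lemma 4.3 is an instance of the same phenomenon. Theorem 4.5 shows that an equation valid in all Scott domains need not be valid in all cpos.

Whether some reflexive cpo has theory exactly $\lambda\beta$ is part of Problem 22 of the TLCA list [Honsell 2007]. Corollary 3.7 makes this equivalent to asking whether every pair of inconvertible terms is separated by some reflexive cpo. We do not decide that question here. We also leave for future work an analogue of Theorem 4.2 for the stable and strongly stable semantics.
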